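# Exact theory of the comb effect in a non-Hermitian quasiperiodic chain with power-law hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a non-Hermitian quasiperiodic chain, delocalized and localized states can alternate along the spectrum instead of meeting at a mobility edge. This comb effect was found numerically in the generalized Aubry-André chain with complex phase $h$ and hopping $1/r^a$. Here we solve that chain for every $a>1$ in terms of its Hermitian limit. A single $h$-independent function $\gamma(E)$ determines the whole spectrum. The complex energies lie on the curve $\gamma=h$, and we prove that their states are localized. The real energies belong to two distinct families, and we prove that their inverse participation ratio vanishes. This gives an exact criterion for the comb and a proof that it occurs for every $a>1$. We also obtain two combs outside the mechanism proposed earlier: one appears before the potential inverts, and the other after the spectrum has fully localized.

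***Introduction.–*** Quasiperiodic lattices support localization transitions already in one dimension. In the Aubry-André (AA) model all states localize together [1]. A deformed potential [2] or power-law hopping [3] instead produces mobility edges (MEs). For the generalized AA (GAA) potential with nearest-neighbor hopping, the ME is known rigorously [4].

A complex phase $h$ in the potential ties localization to the appearance of complex energies [5]. Under Aubry duality, $h$ becomes the imaginary gauge field of a Hatano-Nelson chain [6], whose complex spectrum is a level curve of a Lyapunov exponent [7,8]. This viewpoint explains the robust real spectra of short-range quasicrystals [9]. Exact MEs are also known for exponential hopping [10] and for a special AA-type model with $a=2$ [11]. The non-Hermitian GAA chain has a further feature: numerically, it delocalizes again once $h$ is well past a pole of the potential at $h_c$ [12].

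Padhi, Banerjee, Nag and Mishra [13] added power-law hopping to this chain and discovered the non-Hermitian comb effect (NHCE). When the states are ordered by $\mathrm{Re}\,E$, extended pairs alternate with groups of localized states, and complex loops surround the real energies. Their evidence was numerical. They attributed the effect to the inversion of the potential at $h_c$ and argued that extended states must survive up to $h_c$. A comb was later found in a ladder and explained through limiting cases [14]. We know of no exact treatment of the chain of Ref. [13]. Its dispersion is not analytic, so methods based on analytic transfer matrices do not apply directly. In this work we derive its spectrum, prove the localization properties of its states, and determine when the comb occurs.

***Model.–*** On a ring of $L$ sites, consider $H_h=T+V$ with

$$
T_{jl}=-|j-l|^{-a}\quad(j\ne l),\qquad V_j=\frac{\lambda\cos(\omega j+ih)}{1-\alpha\cos(\omega j+ih)} .\tag{1}
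$$

Here $|j-l|$ is the distance on the ring, and each bond is counted once. We take $L=F_n$ and $\omega=2\pi F_{n-1}/F_n$, with $F_n$ the Fibonacci numbers. The parameters satisfy $0<\alpha<1$, $\lambda\neq0$ and $a>1$, and $a=\infty$ means nearest-neighbor hopping. We set

$$g=\lambda/\alpha,\qquad h_c=\operatorname{arccosh}(1/\alpha),$$

and assume $h>0$, $h\ne h_c$.

The clean dispersion is $\epsilon(k)=-2\sum_{r\ge1}r^{-a}\cos kr$. Its band $\mathcal B=[\epsilon(0),\epsilon(\pi)]$ has width $W=4(1-2^{-a})\zeta(a)$. For a normalized state, the inverse participation ratio is $\mathrm{IPR}=\sum_j|\psi_j|^4$. We call a sequence of states *delocalized* if its IPR tends to zero as $L\to\infty$.

***Results.–*** We begin at finite size, where the dependence on $h$ can be extracted exactly. All proofs are in the Supplemental Material. Let $P_h(E)=\det(E-H_h)$, $Q(E)=\det(E+g-T)$ and $S_h=\sinh^2(Lh/2)$.

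**Result 1.** For $L\ge3$ and any translation-invariant hopping,

$$
P_h(E)=\frac{S_{h_c}P_0(E)-S_h\,Q(E)}{S_{h_c}-S_h}.\tag{2}
$$

Two Hermitian spectra therefore compete. We call the zeros of $P_0$ the *Hermitian levels*, and the zeros of $Q$, which are the levels of $T-g$, the *clean levels*. Let $\mu_0$ and $\nu$ be their limiting densities of states, and define

$$
U(E)=\int\ln|E-E'|\,d\mu_0(E'),\qquad u(z)=\int_0^{2\pi}\ln|z-\epsilon(k)|\,\frac{dk}{2\pi},
$$

$$
\gamma(E)=h_c+U(E)-u(E+g).\tag{3}
$$

The function $\gamma$ does not depend on $h$ and tends to $h_c$ at infinity. Let $\mathcal C_h$ be the set of nonreal $E$ with $\gamma(E)=h$, and let $d\ell$ be its arc length.

**Result 2.** As $L\to\infty$, the eigenvalue distribution of $H_h$ converges to

$$
\mu_h=\mu_0\big|_{\gamma>h}+\nu\big|_{\gamma<h}+\frac{|\nabla\gamma|}{2\pi}\,d\ell\,\Big|_{\mathcal C_h}.\tag{4}
$$

For the at most countably many $h$ with $(\mu_0+\nu)(\gamma=h)>0$, there may be additional mass on the real points where $\gamma=h$. Near any interior point of $\mathcal B-g$ with $\gamma<h$, the eigenvalues form pairs exponentially close to the doubly degenerate clean levels.

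The real spectrum thus has two origins. A Hermitian level keeps its energy until $h$ reaches $\gamma(E)$, and then disappears. A clean level appears only after $h$ passes $\gamma(E)$. The next result identifies the states.

**Result 3.** (a) Fix $\eta>0$ and $0\le\tau<a-1$. Every normalized eigenvector with $|\mathrm{Im}E|\ge\eta$ has a center $j_0$ such that

$$\sum_j(1+|j-j_0|)^\tau|\psi_j|\le C,$$

with $C$ independent of $L$. In particular, $\mathrm{IPR}\ge C^{-2}$.

(b) If eigenvalues converge to a point $E$ with $\gamma(E)\ne h$, their eigenvectors are delocalized.

Hence the MEs are fixed by $\gamma(E)=h$. Write $\mu_{\rm d}$ for the sum of the first two terms in Eq. (4). Apart from the exceptional $h$, the fraction of delocalized states is exactly $\mu_0(\gamma>h)+\nu(\gamma<h)$.

We now turn to the comb. It requires a finite fraction of delocalized states to share their real energies with the localized branch, so its exact criterion is

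$$
\mu_{\rm d}\big(\{x\in\mathbb R:\ \gamma(x+iy)=h\ \text{for some }y>0\}\big)>0.\tag{5}
$$

When Eq. (5) holds, the number of alternations between the two kinds of states diverges with $L$ (Sec. S.4). Define

$$
h_+=\operatorname*{ess\,sup}_{\mu_0}\gamma,\qquad h_-=\inf_{\mathcal B-g}\gamma .
$$

Along every nonreal ray from a real point $x$, the function $\gamma$ passes continuously from $\gamma(x)$ to $h_c$. If $h$ lies between these values, every such ray meets $\mathcal C_h$, so $x$ is encircled by localized energies. This gives two windows:

- For $h_c<h<h_+$ there is a comb of Hermitian levels.
- For $h_-<h<h_c$ there is a comb of clean levels.

Power-law hopping opens these windows. Let

$$
\Delta=\max_{x\in\mathcal B}\,[u(x)-u(x+|g|)].\tag{6}
$$

**Result 4.** Fix $1<a<\infty$ and $0<|g|\le W$. Then $\Delta>0$. As $\alpha\to0$ at fixed $g$:

(a) If $\lambda>0$, then $h_+-h_c\to\Delta$.

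(b) If $\lambda<0$, then $\limsup\,(h_--h_c)\le-\Delta$.

Part (a) establishes the long-range comb of Ref. [13] for every $a>1$ and gives the asymptotic width of its window. The value $g=5$ used there is below $W\approx6.76$ at $a=1.5$, where a comb was seen. It is above $W\approx4$ at $a=10$, where none was seen.

Part (b) is a comb that forms *before* the potential inverts. Explicitly, $a=2$, $\alpha=0.3$, $\lambda=-1$ gives a comb throughout $1.41\le h\le1.87<h_c$.

In the short-range limit both windows close, and the comb has a different origin.

**Result 5.** Let $a=\infty$ and $\lambda>0$. Then $h_+\le h_c\le h_-$. There is a threshold $g_*$, with $4\sqrt{1-\alpha^2}\le g_*\le4(1+\alpha)$, such that:

(a) For $g\le g_*$, there is a comb for all $h$ slightly above $h_c$.

(b) For $g>g_*$, all but a vanishing fraction of the states are localized for $h$ in an interval around $h_c$.

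(c) For $g$ slightly above $g_*$, a comb nevertheless appears at larger $h$.

Since $h_+\le h_c$, the Hermitian levels do not survive past $h_c$. The teeth of the nearest-neighbor comb are new, clean levels. Part (c) shows that complete localization at $h_c$ does not exclude a comb, contrary to the condition proposed in Ref. [13].

As a consistency check, take $\alpha=0.2$, $\lambda=1$ and use the weak-modulation approximation $U\approx u$. Equation (3) then places the four phase boundaries at $h_c\pm\operatorname{arccosh}\frac72$ and $h_c\pm\operatorname{arccosh}\frac32$. These are $0.37$, $1.33$, $3.25$ and $4.22$. References [12,13] report $0.325$, $1.35$, $3.25$ and $4.25$.

***Conclusion.–*** The spectrum of the non-Hermitian GAA chain is fixed by two Hermitian densities of states. In the complex plane, localized and delocalized states remain sharply distinguished by the condition $\gamma=h$. The comb arises when the two sets overlap after projection onto the real axis, and its teeth can come from either family of levels.

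Some questions remain open. We prove $\mathrm{IPR}\to0$ for the real branch, but not the stronger scaling $\mathrm{IPR}\sim1/L$. Pairing is proved only for the clean levels. Result 4(a) does not say how small $\alpha$ must be, so it does not certify the particular value $\alpha=0.2$. For $a\le1$, only Result 1 is established.

# Supplemental Material

Throughout, $c$ and $C$ are positive constants independent of $L$. We write $\langle r\rangle=\max(1,|r|)$, and $\|k\|$ for the distance from $k$ to $2\pi\mathbb Z$. Fibonacci ratios have bounded partial quotients, so $\|r\omega\|\ge c/|r|$ whenever $L\nmid r$.

### S.1. Preliminaries and the determinant identity

*Dispersion.* For $a<\infty$, inserting $r^{-a}=\Gamma(a)^{-1}\int_0^\infty s^{a-1}e^{-sr}ds$ gives

$$
\epsilon(k)=\frac1{\Gamma(a)}\int_0^\infty s^{a-1}\Big(1-\frac{\sinh s}{\cosh s-\cos k}\Big)ds.\tag{S-1}
$$

Differentiating shows that $c\sin k\le\epsilon'(k)\le C/k$ on $(0,\pi)$. This also holds for $a=\infty$. Thus $\nu$ gives mass at most $C\sqrt r$ to intervals of length $r$, and $u$ is continuous. The ring dispersion $\epsilon_L$ is the truncated Fourier series of $\epsilon$ and converges to it uniformly.

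*Density of states.* In the momentum basis, $H_0$ has entries $\epsilon_L(k+n\omega)\delta_{nn'}+\mathsf V_{n-n'}$, where $\mathsf V$ is real and even and $k\in2\pi\mathbb Z/L$. Its density of states is the average over $k$ of the spectral measure at $n=0$. Each moment of that measure converges uniformly to a continuous function of $k$. Hence $\mu_0$ exists. It is unchanged if we replace $\epsilon_L$ by $\epsilon$ and average over all $k\in[0,2\pi]$.

*Proof of Result 1.* We use Chambers' argument [15], which was applied to related commensurate chains in Ref. [16]. Replace $ih$ by a general phase $\phi$ and put $D_j=1-\alpha\cos(\omega j+\phi)$. Then $V=gD^{-1}-g$, so

$$D(E-H)=D(E+g-T)-g .$$

In the momentum basis $k=n\omega$, this matrix is cyclic tridiagonal, with off-diagonal entries $-\frac\alpha2e^{\pm i\phi}(E+g-\epsilon_L)$. Only the two permutations that wind around the ring depend on $\phi$. Therefore

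$$\det D\,\det(E-H)=R(E)-2(\alpha/2)^LQ(E)\cos L\phi ,$$

with $R$ independent of $\phi$. The same argument applies to $\det D$, which vanishes at $\phi=ih_c$. This gives

$$\det D=2(\alpha/2)^L(\cosh Lh_c-\cos L\phi).$$

Eliminating $R$ between $\phi=0$ and $\phi=ih$ yields Eq. (2). ∎

*Dual chain.* For an eigenvector $\psi$, let $\chi=D^{-1}\psi$ and $\hat\chi(k)=\sum_j\chi_je^{-ikj}$. Fourier transforming $(E+g-T)D\chi=g\chi$ shows that $w_n=e^{-in\phi}\hat\chi(k+n\omega)$ satisfies

$$
w_{n+1}+w_{n-1}=v(k+n\omega)\,w_n,\qquad v=\frac2\alpha\Big(1-\frac g{E+g-\epsilon_L}\Big).\tag{S-2}
$$

The hopping range now enters only through an on-site term. Let $M$ be the transfer matrix of Eq. (S-2) around the ring. The periodic tridiagonal determinant at $\phi=0$ equals $\operatorname{tr}M-2$, so

$$\operatorname{tr}M-2=4S_{h_c}P_0/Q.\tag{S-3}$$

### S.2. Localization at complex energies

Since $h\ne h_c$, the norms $\|H_h\|$ are bounded and $|D_j|\ge c$. Suppose $|\mathrm{Im}E|\ge\eta$ and $g\,\mathrm{Im}E>0$. The opposite sign is treated identically in the lower half-plane.

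*Continued fraction.* Let $\Omega$ be the complex $\eta/2$-neighborhood of $[-2\zeta(a),2\zeta(a)]$. Write $v[e]$ for $v$ with $\epsilon_L$ replaced by $e\in\Omega$. It is bounded and analytic in $e$, with $\mathrm{Im}\,v[e]\ge\delta>0$. Define

$$m_0=v[e_0],\qquad m_N(e_0,\dots,e_N)=v[e_0]-1/m_{N-1}(e_1,\dots,e_N).$$

Then $\mathrm{Im}\,m_N\ge\delta$ and $|m_N|\le C$.

The quantity $|m-m'|/\sqrt{\mathrm{Im}\,m\,\mathrm{Im}\,m'}$ is invariant under $m\to-1/m$. Because $\mathrm{Im}(-1/m)\le1/\delta$, adding $v$ then multiplies it by at most $q=(1+\delta^2)^{-1}$. Hence $G_N=\ln m_N-\ln m_{N-1}$ obeys $|G_N|\le Cq^N$ on $\Omega^{N+1}$.

Setting $e_l=\epsilon_L(k-l\omega)$ and letting $N\to\infty$ gives a function $m(k)$ with

$$m(k)=v(k)-1/m(k-\omega).$$

Thus $w_{n+1}=m(n\omega)w_n$ solves Eq. (S-2) at $k=0$. Moreover,

$$\mathrm{Im}\,m(k)>\mathrm{Im}\,m(k-\omega)/|m(k-\omega)|^2.\tag{S-4}$$

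Multiplying around the ring shows that $\Lambda=\prod_nm(n\omega)$ has $|\Lambda|>1$. The eigenvalues of $M$ are $\Lambda^{\pm1}$.

*Fourier decay.* We adapt Newman's proof of Wiener's lemma [17]. Fix $a'\in(1+\tau,a)$. Up to a constant factor, $\|f\|_*=\sup_r\langle r\rangle^{a'}|\hat f_r|$ is a translation-invariant algebra norm.

Split $\epsilon_L=\epsilon_<+\epsilon_>$ at a fixed harmonic $r_0$, so that $\|\epsilon_>\|_*\le Cr_0^{a'-a}$. In some strip of complex $k$, the trigonometric polynomial $\epsilon_<$ stays within $\eta/4$ of $[-2\zeta(a),2\zeta(a)]$.

Expand $G_N$ in powers of the $N+1$ functions $\epsilon_>(k-l\omega)$. By Cauchy's estimate, a coefficient of total degree $j$ is analytic in that strip and bounded by $Cq^N(4/\eta)^j$. Its $*$-norm obeys the same bound with a constant $C(r_0)$. Therefore

$$\|G_N\|_*\le C(r_0)\,q^N\big(1-4\|\epsilon_>\|_*/\eta\big)^{-N-1}.$$

For large $r_0$ this is summable in $N$, and the term $\ln m_0$ is bounded in the same way. So the Fourier coefficients $\ell_r$ of $\ln m$ satisfy $|\ell_r|\le C\langle r\rangle^{-a'}$.

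*The eigenvector.* As in Ref. [18], we solve a cohomological equation. Set

$$f(k)=\sum_{L\nmid r}\frac{\ell_r\,e^{irk}}{e^{ir\omega}-1},\qquad \Theta=\sum_{L\mid r}\ell_r .$$

On the momentum grid, $\ln m(k)=\Theta+f(k+\omega)-f(k)$.

For $N<L$, the points $r\omega$ with $0\le r\le N$ are $c/N$-separated. Together with periodicity in $r$, this gives, for all $N$,

$$\sum_{|r|\le N,\ L\nmid r}\|r\omega\|^{-1}\le CN\ln 2N .$$

Since $a'>1+\tau$, dyadic summation gives $\sum_r(1+|r|)^\tau|\hat f_r|\le C$. This is again an algebra norm, so $e^f$ obeys a bound of the same form. Also $|e^f|\ge c$.

An eigenvector has $w_{n+L}=e^{Lh}w_n$ with $e^{Lh}>1$. It is therefore the solution generated by $m$, and $e^{L\Theta}=\Lambda=e^{Lh}$. Hence $e^{\Theta-h}=e^{-i\omega j_0}$ for some integer $j_0$, and

$$\hat\chi(k)\propto e^{-ikj_0}e^{f(k)} .$$

So $\chi$ consists of the Fourier coefficients of $e^f$, centered at $j_0$ and wrapped around the ring. Its weighted $\ell^1$ norm is bounded above, and by Parseval's identity its $\ell^2$ norm is bounded below. The same holds for $\psi=D\chi$. Finally, Hölder's inequality gives $1\le\|\psi\|_1^2\,\mathrm{IPR}$. This proves Result 3(a). ∎

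### S.3. Lyapunov exponent and delocalization

Let $\mathcal L(E)\ge0$ be the Lyapunov exponent of Eq. (S-2) on the infinite chain, with dispersion $\epsilon$ and the golden-mean frequency. We first show that $\mathcal L=\gamma$.

For nonreal $E$, the construction of Sec. S.2 also applies to the infinite chain. By Eq. (S-4), $\int\ln|m|\,dk/2\pi>0$, so this integral equals $\mathcal L$. The continued fractions converge uniformly as $L\to\infty$, so $L^{-1}\ln|\Lambda|\to\mathcal L$. Equation (S-3) then gives $\mathcal L=\gamma$ off the real axis.

To reach real $E$ we follow Ref. [19]. The sum $\mathcal L(E)+u(E+g)$ is the exponent of the transfer matrices multiplied by $E+g-\epsilon$. These are polynomial in $E$, so the sum is subharmonic. It agrees almost everywhere with the subharmonic function $h_c+U$, and hence everywhere. In particular, $\gamma\ge0$ and $U$ is locally bounded.

*Proof of Result 3(b).* Suppose $E_L\to E$ and $\mathrm{IPR}\ge c$ along a subsequence. Then $\max_j|\psi_j|^2\ge c$. Recenter each state at its maximum and pass to a pointwise convergent subsequence. The hopping is summable, so the limit is a nonzero $\ell^2(\mathbb Z)$ eigenvector with energy $E$ and some phase $\phi=\theta+ih$.

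Now $\hat\chi\in L^2$, and Eq. (S-2) holds for almost every $k$ with $|w_n|=e^{nh}|\hat\chi(k+n\omega)|$. For some $C$, the set where

$$C^{-1}<|\hat\chi(k)|+|\hat\chi(k-\omega)|<C$$

has positive measure. Almost every orbit returns to it infinitely often. Along these returns, $n^{-1}\ln(|w_n|+|w_{n-1}|)\to h$.

Since $\ln^+|v|$ is integrable, Oseledets' theorem applies. For almost every $k$, every nonzero solution has growth rate $\pm\gamma(E)$. As $h>0$, we conclude that $\gamma(E)=h$. ∎

### S.4. Limiting spectrum and the comb

Put $p=U+h_c$ and $\tilde p=u(\cdot+g)+h$, so that $p-\tilde p=\gamma-h$. For nonreal $E$ with $\gamma\ne h$, one term in Eq. (2) dominates exponentially. Thus, almost everywhere,

$$L^{-1}\ln|P_h|\to\max(p,\tilde p)-\max(h,h_c).$$

The eigenvalues are uniformly bounded, so their distribution converges to $\mu_h=\frac1{2\pi}\nabla^2\max(p,\tilde p)$.

For locally bounded subharmonic functions, $\nabla^2\max(p,\tilde p)=\nabla^2p$ on the set $\{p>\tilde p\}$ [20]. This gives the first two terms of Eq. (4). Off the real axis both functions are harmonic, and the jump of the normal derivative across $\mathcal C_h$ gives the third.

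It remains to consider real points with $\gamma=h$. For a measure symmetric under conjugation, $\pi^{-1}\partial_y$ of its logarithmic potential converges weakly, as $y\downarrow0$, to its restriction to $\mathbb R$. For $y>0$, both $\partial_yp$ and $\partial_y\tilde p$ are positive, so $\partial_y\max(p,\tilde p)\le\partial_yp+\partial_y\tilde p$. Hence $\mu_h|_{\mathbb R}\le\mu_0+\nu$. The sets $\{\gamma=h\}$ are disjoint, so only countably many of them can carry mass.

*Pairs.* Let $x$ be interior to $\mathcal B-g$, with $\gamma(x)<h-3\eta$ for some $\eta>0$. Logarithmic potentials are jointly upper semicontinuous in the point and the measure. So on a small disc around $x$, for large $L$,

$$|P_0|\le e^{L[u(x+g)+h-h_c-3\eta]} .$$

Summation by parts gives $\epsilon_L-\epsilon=o(1/L)$ locally uniformly in $(0,\pi)$. The zeros of $Q$ in the disc are therefore double and $c/L$-separated. After shrinking the disc, it follows that

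$$|Q|\ge d^2e^{L[u(x+g)-\eta]},$$

where $d$ is the distance to the nearest zero. For $d\ge e^{-\eta L/2}$ we get $|S_hQ|>|S_{h_c}P_0|$. By Rouché's theorem, exactly two eigenvalues lie within $e^{-\eta L/2}$ of each clean level, and there are no others in the disc. This completes Result 2. ∎

*Delocalized fraction.* By Result 3(b), for any $\eta>0$, every compact subset of $\mathbb R\cap\{\gamma\neq h\}$ has a neighborhood in which $\mathrm{IPR}<\eta$ for large $L$. By Result 3(a), the IPR is bounded below on compact subsets of $\mathcal C_h$. Exhausting both sets by compact subsets gives the fraction stated in the main text.

*Alternation.* The projection of $\mathcal C_h$ onto $\mathbb R$ is a countable union of intervals and points. The measure $\mu_{\rm d}$ has no atoms, because $U$ and $u$ are finite. So Eq. (5) provides an interval inside this projection with positive $\mu_{\rm d}$-mass.

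In that interval, choose any number of points of $\operatorname{supp}\mu_{\rm d}$ with $\gamma\ne h$. Each is a limit of delocalized eigenvalues. Between any two of them lies the real part of a point of $\mathcal C_h$, which is a limit of localized eigenvalues. The number of alternations therefore diverges.

*Windows.* A logarithmic potential of a measure on $\mathbb R$ is continuous along nonreal rays up to a real endpoint where it is finite. This follows from dominated convergence and $|x+re^{i\vartheta}-E'|\ge|\sin\vartheta|\,|x-E'|$. If $h<h_+$, then $\mu_0(\gamma>h)>0$ by definition. If $h>h_-$, then $\nu(\gamma<h)>0$, because $\gamma$ is upper semicontinuous. Equation (5) follows in both windows.

### S.5. Power-law hopping

*Positivity of $\Delta$.* For $x$ inside the band,

$$u'(x)=\mathrm P\!\int_0^\pi\frac{dk}{\pi\,[x-\epsilon(k)]} .$$

Consider the half-strip $0<\mathrm{Re}\,k<\pi$, $\mathrm{Im}\,k>0$. By Eq. (S-1), $\mathrm{Im}\,\epsilon>0$ inside it. On its right side $\epsilon$ is real and exceeds $\epsilon(\pi)$. On its left side $\mathrm{Im}\,\epsilon(0^++iy)=\pi y^{a-1}/\Gamma(a)$. Also $|\epsilon|\to\infty$ as $\mathrm{Im}\,k\to\infty$, by the standard asymptotics of $\epsilon=-\mathrm{Li}_a(e^{ik})-\mathrm{Li}_a(e^{-ik})$.

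Deform the contour onto the two sides. The right side and the pole on the real axis contribute purely imaginary terms. Thus

$$
u'(x)=-\frac1{\Gamma(a)}\int_0^\infty\frac{y^{a-1}\,dy}{|x-\epsilon(0^++iy)|^2}<0 .
$$

So $u$ is strictly decreasing on $\mathcal B$, and $\Delta>0$ for $0<|g|\le W$.

*Upper bounds.* As $\alpha\to0$ at fixed $g$, the Hermitian potential is $O(\alpha)$. Hence $\mu_0$ converges to the density of states of $T$, and its support converges to $\mathcal B$. Upper semicontinuity gives $\limsup U(x_\alpha)\le u(x)$ whenever $x_\alpha\to x$.

For $\lambda>0$, this gives $\limsup(h_+-h_c)\le\Delta$. For $\lambda<0$, evaluate $\gamma$ at $x+|g|\in\mathcal B-g$, with $x$ the maximizer in Eq. (6). This proves Result 4(b).

*Lower bound.* We must exclude the possibility that $\mu_0$ concentrates on a thin set where $U$ is much smaller than $u$. The following lemma does so by constructing Bloch waves, in the spirit of Ref. [21]. Its proof uses a translation identity instead of an iteration, and this tolerates the singularity of $\epsilon$ at $k=0$.

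**Lemma.** Fix $g$ and a closed interval $I\subset(0,\pi)$ of positive length. For small $\alpha$, there is a measure $\rho\le\mu_0$ with mass at least $c$, density at most $C$, and support within $C\alpha$ of $\epsilon(I)$. The constants do not depend on $\alpha$.

*Proof.* Work on $\mathbb Z_L$, with $|n|$ the ring distance. Let $K$ be the set of $k\in I$ such that $\|2k+n\omega\|\ge\kappa\langle n\rangle^{-2}$ for all $n$. For a small fixed $\kappa$, we have $|K|\ge|I|/2$. For $k\in K$ it follows that $\|k+l\omega\|\ge c\langle l\rangle^{-2}$.

The bounds on $\epsilon'$ and the boundedness of $\epsilon$ give, for any $k_1,k_2$ and any $k\in I$,

$$
|\epsilon(k_1)-\epsilon(k_2)|\le C\frac{\|k_1-k_2\|}{\|k_1\|},\qquad |\epsilon(k_1)-\epsilon(k)|\ge c\min_\pm\|k_1\mp k\|.\tag{S-5}
$$

Fix $k\in K$ and put $\epsilon_n=\epsilon(k+n\omega)$. Consider the real symmetric matrices $\epsilon_n\delta_{nn'}+t\mathsf V_{n-n'}$ for $0\le t\le1$. Analyticity of the potential gives $\sum_r\langle r\rangle^9|\mathsf V_r|\le C\alpha$.

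By Rellich's theorem, the eigenvector at $t=0$ supported on $n=0$ extends to a continuous branch $\varphi(t)$. Normalize it by $\varphi_0=1$, and set

$$X(t)=\max_{n\ne0}|n|^4|\varphi_n| .$$

We claim that

$$X\le1\quad\Longrightarrow\quad X\le C(X^2+\alpha).\tag{S-6}$$

Fix $n\ne0$, and choose $\sigma=\pm1$ to minimize $d=\|k+n\omega-\sigma k\|$. Then $d\ge c|n|^{-2}$. The vector $\tilde\varphi_l=\varphi_{\sigma(l-n)}$ is an eigenvector, with the same energy, of the matrix whose diagonal is $\tilde\epsilon_l=\epsilon(\sigma k+(l-n)\omega)$. By Eq. (S-5),

$$|\epsilon_n-\tilde\epsilon_n|\ge cd,\qquad|\epsilon_l-\tilde\epsilon_l|\le Cd\,\langle l-n\rangle^2 .$$

Multiply each eigenvalue equation by the other vector, subtract, and sum over $B=\{l:|l-n|<|n|/2\}$. The hopping terms inside $B$ cancel, leaving

$$
\sum_{l\in B}(\epsilon_l-\tilde\epsilon_l)\varphi_l\tilde\varphi_l=t\sum_{l\in B,\ l'\notin B}\mathsf V_{l-l'}\,(\varphi_l\tilde\varphi_{l'}-\tilde\varphi_l\varphi_{l'}).\tag{S-7}
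$$

On the left, the term $l=n$ has modulus at least $cd|\varphi_n|$. Every $l\in B$ has $|l|>|n|/2$, so the other terms total at most

$$Cd\sum_{j\ne0}j^2\cdot Xj^{-4}\cdot X|n|^{-4}\le Cd\,X^2|n|^{-4}.$$

On the right, let $r=|l-l'|$. We have $|l|\ge|n|/2$ and $|l'-n|\ge|n|/2$. The triangle inequality then gives $r\langle l-n\rangle\ge|n|/4$ and $r\langle l'\rangle\ge|n|/4$. Since $X\le1$, both products in Eq. (S-7) are at most $(4r/|n|)^8$. There are at most $2r$ pairs at distance $r$, so the right side is at most $C\alpha|n|^{-8}$.

Dividing by $d$ proves Eq. (S-6). Since $X(0)=0$, continuity gives $X(1)\le C\alpha$ for small $\alpha$. The eigenvalue at $t=1$ is then $E(k)=\epsilon(k)+O(\alpha)$.

For $k,k'\in K$, with eigenvectors $\varphi,\varphi'$, symmetry of the matrices gives

$$
[E(k)-E(k')]\sum_l\varphi_l\varphi'_l=\sum_l[\epsilon(k+l\omega)-\epsilon(k'+l\omega)]\,\varphi_l\varphi_l' .
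$$

By Eq. (S-5), the right side equals $\epsilon(k)-\epsilon(k')+O(\alpha^2|k-k'|)$. Hence

$$c|k-k'|\le|E(k)-E(k')|\le C|k-k'| .$$

The spectral measure at $n=0$ has weight at least $1/2$ at $E(k)$. Its average over $k$ therefore dominates the image of $dk/4\pi$ on $K$ under the map $E$. This image has the stated mass, density and support. By Sec. S.1, a weak limit as $L\to\infty$ gives $\rho$. ∎

To finish, take $\lambda>0$ and $\eta>0$. Choose $I$ so that $u(x)-u(x+g)>\Delta-\eta$ on a neighborhood of $\epsilon(I)$. Weak convergence of $\mu_0$ implies $U\to u$ in $L^1_{\rm loc}(\mathbb R)$. Since $\rho$ has bounded density, $\rho(|U-u|>\eta)\to0$.

The mass of $\rho$ stays above $c$. So for small $\alpha$ we have $\gamma-h_c>\Delta-2\eta$ on a set of positive $\mu_0$-measure. This proves Result 4(a). ∎

*Explicit example.* The first two moments of $g/D_j$ at $h=0$ are

$$b_1=g(1-\alpha^2)^{-1/2},\qquad b_2=g^2(1-\alpha^2)^{-3/2}.$$

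For $a=2$, we have $\epsilon(k)=-\pi^2/3+k(2\pi-k)/2$ on $[0,2\pi]$. Hence $u(\epsilon(0))=\ln(2\pi^2/e^2)>\frac12\ln7.13$. Jensen's inequality gives

$$U(\epsilon(0)-g)\le\tfrac12\ln\big[(\epsilon(0)-b_1)^2+2\zeta(4)+b_2-b_1^2\big].$$

At $\alpha=0.3$, $\lambda=-1$, the bracket is below $2.80$, and $h_c=1.873\ldots$. Therefore $h_-<h_c-0.467<1.41$.

### S.6. Nearest-neighbor hopping

Here $u=0$ on $\mathcal B=[-2,2]$, and $u(x)=\operatorname{arccosh}(|x|/2)$ for real $x$ outside it. By the Thouless formula, $U$ is the Lyapunov exponent of the Hermitian chain. It is nonnegative, and positive off the spectrum. On the spectrum, Ref. [4] proves

$$U(E)=\max\{0,\,u(E+g)-h_c\}.$$

Consequently,

$$
\gamma=\max\{0,\,h_c-u(E+g)\}\ \ \text{on }\operatorname{supp}\mu_0,\qquad \gamma=h_c+U\ \ \text{on }\mathcal B-g .\tag{S-8}
$$

This gives $h_+\le h_c\le h_-$.

Let $z_0(g)$ be the bottom of the spectrum of $H_0+g=T+g/D$ on the infinite chain. It is continuous and strictly increasing in $g$. The bound $D\le1+\alpha$ and a uniform trial state give

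$$-2+\frac g{1+\alpha}\le z_0\le-2+b_1 .$$

Define $g_*$ by $z_0(g_*)=2$. The stated bounds on $g_*$ follow.

Expanding Eq. (3) in moments gives, as $y\to\infty$,

$$
\gamma(x-g+iy)-h_c=\frac{b_1(z_c-x)}{y^2}+O(y^{-3}),\qquad z_c=\frac{b_2}{2b_1}>\frac{b_1}2 .\tag{S-9}
$$

(a) For $g\le g_*$, we have $z_0\le\min(2,\,b_1-2)\le b_1/2<z_c$. The point $E_0=z_0-g$ belongs to both spectra, so Eq. (S-8) gives $\gamma(E_0)=h_c$. By Eq. (S-9), $\gamma(E_0+iy)=h_c+\delta_0$ with $\delta_0>0$ for some large $y$.

Take any $h\in(h_c,h_c+\delta_0)$. The inequalities

$$\gamma(x)<h<\gamma(x+iy)\tag{S-10}$$

hold at $x=E_0$. They persist for nearby real $x$, by upper semicontinuity on the axis and continuity off it. These $x$ have positive $\nu$-mass, so Eq. (5) holds.

(b) For $g>g_*$, the two spectra are disjoint, and Eq. (S-8) gives $h_+<h_c<h_-$. For $h_+<h<h_-$, Result 2 leaves no mass on the real axis. Result 3(a) then gives localization of all but a vanishing fraction of the states.

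(c) Fix $h$ and $y$ as in (a) at $g=g_*$, where $E_0=2-g_*$ is the top of the clean band. The measure $\mu_0$ is weakly continuous in $g$. The same semicontinuity therefore keeps Eq. (S-10) valid near $x=2-g$ for $g$ slightly above $g_*$. The comb persists at this $h$, although by (b) the spectrum is fully localized around $h_c$. This proves Result 5. ∎
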